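\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\BS}{\mathbf{BS}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\conv}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Complexity of Geodesics\\in Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of computing geodesics in the Baumslag-Solitar
groups $\BS(p,q)$ over the standard generators, for all nonzero $p$ and $q$.
If one of the two numbers divides the other, then a geodesic can be found in
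linear time. This improves the quadratic bound of Diekert and Laun.
In every other case the set of geodesic words is coNP-complete, and
approximating the geodesic length of a word of length $n$ up to an additive
error $n^{1-\eps}$ is NP-hard. This answers questions of Diekert and Laun and
of Elder and Rechnitzer.

The hardness depends on the generators: every Baumslag-Solitar group has
a finite generating set over which geodesics can be computed in polynomial time.
\end{abstract}

\section{Introduction}

For nonzero integers $p$ and $q$, Baumslag and Solitar \cite{BS} considered the group
\[
\BS(p,q)=\langle a,t \mid ta^pt^{-1}=a^q\rangle .
\]
Its word problem is easy. Finding a shortest word for a given element has
turned out to be much harder.

Elder \cite{E} gave a linear time algorithm for the solvable groups $\BS(1,q)$.
Diekert and Laun \cite[Thm.~7.1]{DL} gave a quadratic time algorithm for
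$p\mid q$, counting an arithmetic operation on integers with linearly many
bits as one step; see also \cite{L}. For general $p$ and $q$ they reduced
the problem to Britton-reduced words whose first stable letter is $t^{-1}$
and whose last one is $t$, and they asked whether this case is in P,
coNP-complete, or intermediate. Elder and Rechnitzer \cite[Open Question~2]{ER}
asked whether any of five geodesic problems is solvable in polynomial time in
the non-solvable Baumslag-Solitar groups. Burillo and Elder \cite{BE}
estimated the geodesic length up to a constant factor, and Freden, Knudson and
Schofield \cite{FKS} found that the condition $p\mid q$ also matters for
languages of geodesics in $\langle a\rangle$. NP-hardness of the geodesic
length is known in free metabelian groups \cite{MRUV} and in certain wreath
products \cite{KM}. We know of no hardness result for a Baumslag-Solitar group,
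and of no improvement of the quadratic bound.

We settle all cases. Theorem~\ref{thm:linear} states that geodesics can be
computed in \emph{linear time} if $p\mid q$ or $q\mid p$. The algorithm uses
only integers with logarithmically many bits. Theorem~\ref{thm:hard} states
that for all other $p$ and $q$ it is \emph{coNP-complete} to decide whether a
word is geodesic. Thus, unless $\mathrm{P}=\mathrm{NP}$, each of the five
problems in \cite{ER} is solvable in polynomial time exactly when one of
$p,q$ divides the other.

Our algorithm starts from observations in \cite{DL}, and like the algorithm
there it is a dynamic program over nested valleys. The new point is that the
cost functions involved are convex and have boundedly many slopes, so each of
them fits into a table of constant size. For the lower bound we show that
finding a median of numbers written in base $q/p$ is NP-hard, and we encode
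such medians by words.

It is natural to expect that this dichotomy is independent of the generating
set. Unless $\mathrm{P}=\mathrm{NP}$, it is not. Theorem~\ref{thm:gens} gives,
for all $p$ and $q$, an explicit finite generating set with a polynomial time
algorithm.

\section{Notation and preliminaries}\label{sec:prelim}

We write $T$ for $t^{-1}$, and $\theta$ always stands for $t$ or $T$. Words are
over $\{a,a^{-1},t,T\}$, except in Section~\ref{sec:gens}. The length of $w$ is
$|w|$, and $u\sim v$ means that $u$ and $v$ represent the same group element.
The \emph{geodesic length} is $\ell(w)=\min\{|v| : v\sim w\}$, and $w$ is
\emph{geodesic} if $\ell(w)=|w|$. For $\beta\in\Z$ we put
$\|\beta\|=\ell(a^\beta)$.

The numbers $p$ and $q$ are fixed. Linear time refers, as in \cite{E}, to a
random access machine. Its registers hold $\Oh(\log n)$ bits on inputs of length $n$.

Changing the signs of both $p$ and $q$ does not change the group, and
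exchanging $t$ with $T$ exchanges $p$ with $q$. We can also change a single
sign. The \emph{height} of a letter $a^{\pm1}$ in a word is the exponent sum
of $t$ in the prefix before it. Let $\iota(w)$ arise from $w$ by inverting all
letters $a^{\pm1}$ of odd height. Inserting a relator into a word does not
affect the heights of the other letters. Moreover, $\iota$ turns an inserted
$ta^pTa^{-q}$ into $ta^{-p}Ta^{-q}$ or $ta^pTa^q$, and both are trivial in
$\BS(p,-q)$. So the length-preserving involution $\iota$ translates equality in
$\BS(p,q)$ into equality in $\BS(p,-q)$. All our results are invariant under
these changes, and from now on
\[
1\le p\le q,\qquad \mu=q/p .
\]

Put $(\lambda_t,\rho_t)=(q,p)$ and $(\lambda_T,\rho_T)=(p,q)$. Then
\begin{equation}\label{eq:rel}
a^{\lambda_\theta x}\,\theta\sim\theta\,a^{\rho_\theta x}\qquad(x\in\Z).
\end{equation}
Consider a word
\begin{equation}\label{eq:u}
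u=a^{\alpha_0}\theta_1a^{\alpha_1}\cdots\theta_ka^{\alpha_k}.
\end{equation}
Its \emph{positions} are $0,\dots,k$. The height $h(i)$ of position $i$ is the
exponent sum of $t$ in $\theta_1\cdots\theta_i$, and the \emph{level} of the
letter $\theta_i$ is $\lev(i)=\min\{h(i-1),h(i)\}$. A position $0<i<k$ is a
\emph{turn} if $\theta_i\ne\theta_{i+1}$ and a \emph{slope position} otherwise.
For $\beta\in\Z^{k+1}$ we let $u[\beta]$ be the word \eqref{eq:u} with exponents
$\beta_0,\dots,\beta_k$.

\section{Britton reductions}

A \emph{pinch} is a factor $ta^\alpha T$ with $p\mid\alpha$ or $Ta^\alpha t$
with $q\mid\alpha$. By \eqref{eq:rel} it can be replaced by a power of $a$. A
word \eqref{eq:u} without pinches is \emph{Britton-reduced}. Britton's lemma
\cite[Ch.~IV.2]{LS} says that $a$ has infinite order and that a Britton-reduced
word with $k\ge1$ does not represent an element of $\langle a\rangle$. With
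exponents in binary, removing all pinches takes polynomial time. Hence the word
problem is in P.

The two lemmas of this section are standard; compare \cite[Sect.~2, 3]{DL}.

\begin{lemma}\label{lem:carry}
Let $u$ be Britton-reduced. The Britton-reduced words $v\sim u$ are precisely
the words $u[\beta]$ with
\begin{equation}\label{eq:carry}
\beta_i=\alpha_i+\rho_{\theta_i}x_i-\lambda_{\theta_{i+1}}x_{i+1}\qquad(0\le i\le k)
\end{equation}
for some $x_1,\dots,x_k\in\Z$. The terms with $x_0$ and $x_{k+1}$ are omitted.
\end{lemma}

\begin{proof}
Replacing each $\theta_i$ by
$a^{-\lambda_{\theta_i}x_i}\theta_ia^{\rho_{\theta_i}x_i}$ gives
$u[\beta]\sim u$. No pinch arises, since the exponent changes by a multiple of
$p$ in a factor $ta^\alpha T$ and by a multiple of $q$ in a factor $Ta^\alpha t$.
Conversely, let $v\sim u$ be Britton-reduced with first exponent $\beta_0$.
Apply Britton's lemma to $v^{-1}u$. Either neither word has a stable letter and
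$\beta_0=\alpha_0$, or $v$ begins with $a^{\beta_0}\theta_1$ and
$\alpha_0-\beta_0=\lambda_{\theta_1}x_1$ for some $x_1$. In the second case
cancel $a^{\beta_0}\theta_1$ using \eqref{eq:rel}, and use induction on $k$.
\end{proof}

We call $x_i$ the \emph{carry} of $\theta_i$, and we normalize it as
$X_i=q\mu^{\lev(i)}x_i$. Since
$\rho_{\theta_i}\mu^{h(i)}=\lambda_{\theta_i}\mu^{h(i-1)}=q\mu^{\lev(i)}$,
Eq.~\eqref{eq:carry} gives
\begin{equation}\label{eq:tele}
X_i-X_j=\sum_{i\le s<j}(\beta_s-\alpha_s)\,\mu^{h(s)}\qquad(1\le i\le j\le k).
\end{equation}

\begin{lemma}\label{lem:length}
If $u$ is Britton-reduced, then $\ell(u)=k+\min\sum_i\|\beta_i\|$, where the
minimum is over all $\beta$ of the form \eqref{eq:carry}.
\end{lemma}

\begin{proof}
Substituting geodesics for the powers of $a$ in $u[\beta]$ gives the inequality
$\le$. Now remove all pinches from a geodesic $v\sim u$. The result is one of
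the words $u[\beta]$, and the surviving stable letters give a factorization
$v=v_0\theta_1v_1\cdots\theta_kv_k$ with $v_i\sim a^{\beta_i}$. So
$|v|\ge k+\sum_i\|\beta_i\|$.
\end{proof}

A vector $\beta$ which attains this minimum is called \emph{optimal}.

\section{Geodesics for horocyclic words}

A word is \emph{horocyclic} if it represents a power of $a$. The next lemma is
a form of \cite[Lem.~4.1]{DL}. We include a proof which also covers $p=q$.

\begin{lemma}\label{lem:horo}
For every $\beta\in\Z$ there are $s\ge0$ and $\gamma_0,\dots,\gamma_s\in\Z$ such that
\[
a^{\gamma_0}ta^{\gamma_1}\cdots ta^{\gamma_s}T^s
\qquad\text{and}\qquad
t^sa^{\gamma_s}T\cdots a^{\gamma_1}Ta^{\gamma_0}
\]
are both geodesics for $a^\beta$. We have $\beta=\sum_j\gamma_j\mu^j$, and
$\sum_{i\ge j}\gamma_i\mu^{i-j}\in p\Z$ for $1\le j\le s$. In particular, if
$p\mid q$, then $p\mid\gamma_j$ for all $j\ge1$.
\end{lemma}

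\begin{proof}
We use induction on $\|\beta\|$. Removing pinches deletes all stable letters of
a geodesic $v$ for $a^\beta$. So $v$ is a product of letters $a^{\pm1}$, of
factors $tv'T$ with $v'\in\langle a^p\rangle$, and of factors $Tv't$ with
$v'\in\langle a^q\rangle$. All of these commute in the group.

Suppose that a factor $Tv't$ occurs. By induction we may assume $v'=a^\gamma$,
or $v'=a^\gamma tv''T$ with $v''\in\langle a^p\rangle$. In both cases
$q\mid\gamma$, and $Tv't$ can be shortened to $a^{\gamma/\mu}$ or to
$a^{\gamma/\mu}v''$. So there is no such factor. Two factors $tv'T$ could be
made adjacent, which would produce $Tt$. Therefore $v$ can be rearranged into
$a^{\gamma_0}$, or into both $a^{\gamma_0}tv'T$ and $tv'Ta^{\gamma_0}$. Apply
the induction hypothesis to $v'$.
\end{proof}

\begin{corollary}\label{cor:horo}
\begin{enumerate}[1.)]
\item $|\beta|\le\|\beta\|\,\mu^{\|\beta\|}$ for all $\beta\in\Z$.
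\item If $j\ge0$ and $|\beta|<\mu^j$, then $\|\beta\|\le(q+1)j$.
\item If $\beta$ is an optimal vector, then $\|\beta_i\|=|\beta_i|$ at every
slope position $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from $\beta=\sum_j\gamma_j\mu^j$. The second is trivial
for $j=0$. For $j>0$ write $\beta=\gamma+qx$ with $|\gamma|<q$ and
$|qx|\le|\beta|$. Then $a^\beta\sim a^\gamma ta^{px}T$ and $|px|<\mu^{j-1}$, so
induction applies. Finally, if $\|\beta_i\|<|\beta_i|$, then $a^{\beta_i}$ has
a geodesic ending in $T$ and one beginning with $t$. At a slope position we have
$\theta_{i+1}=t$ or $\theta_i=T$. So one of these two would cause a free
cancellation inside a geodesic for $u$.
\end{proof}

\section{Linear time when $p$ divides $q$}\label{sec:linear}

In this section $\mu$ is an integer.

\begin{theorem}\label{thm:linear}
Suppose that $p\mid q$. Given a word $w$ of length $n$, one can compute a
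geodesic $v\sim w$, and hence $\ell(w)$, in time $\Oh(n)$.
\end{theorem}

The proof is completed in Section~\ref{sec:prooflinear}, after three preparations.

\subsection{Britton reduction with small integers}

The exponents of a Britton-reduced word for $w$ can have linearly many bits. We
avoid evaluating them. A \emph{list for} $\alpha$ is a linked list of integers
$(e_0,e_1,\dots)$ with $\alpha=\sum_je_j\mu^j$ and $p\mid e_j$ for $j\ge1$.

\begin{lemma}\label{lem:lists}
In time $\Oh(n)$ one can compute a Britton-reduced word $u\sim w$ whose
exponents $\alpha_i$ are given by lists $(e_{i,j})_j$. These have at most $n+1$
entries in total, and $\sum_{i,j}|e_{i,j}|\le n$.
\end{lemma}

\begin{proof}
Read $w$ from left to right and keep the reduced prefix on a stack, starting
with the list $(0)$. A letter $a^{\pm1}$ changes the entry $e_0$ of the last
list. A stable letter which does not complete a pinch is pushed, followed by a
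new list $(0)$. Pinches are recognized in constant time, because
$\alpha\equiv e_0\pmod q$. We replace a pinch $ta^\alpha T$ by the list
$(0,e_0,e_1,\dots)$ and a pinch $Ta^\alpha t$ by the list
$(e_0/\mu+e_1,e_2,\dots)$. Then we add this list entrywise to the preceding one.

An addition takes time proportional to the length of the shorter list, and it
destroys that many entries. Each input letter creates at most one entry, so the
total time is linear. The sum of the absolute values of all entries grows only
when a letter $a^{\pm1}$ is read, and then by at most one.
\end{proof}

\subsection{The tree of a word}

Let $u$ be this word, written as in \eqref{eq:u}, and let
$r_i\in\{0,\dots,p-1\}$ be the residue of $\alpha_i$ modulo $p$. We assign to
each position $i$ a node $v(i)$ of a rooted tree. Start with a single node
$v(0)$. If $\theta_i=T$, then $v(i)$ is a new child of $v(i-1)$. If
$\theta_i=t$, then $v(i)$ is the parent of $v(i-1)$, which is created if it does
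not exist yet. Let $o_0$ be the root obtained in this way. Above it we attach a
chain $o_1,\dots,o_n$, where $o_j$ is the parent of $o_{j-1}$. For each
$j\ge1$ we introduce one \emph{extra position} $i$, with $v(i)=o_j$ and $r_i=0$.
Now every node has at least one position.

Let $M$ be the abelian group generated by the nodes, with the relations
$\operatorname{parent}(v)=\mu v$ for $v\ne o_n$. If $\beta_i\equiv r_i\pmod p$
for $0\le i\le k$, we put
\[
[\beta]=\sum_{i=0}^k\frac{\beta_i-r_i}{p}\;v(i)\in M .
\]

\begin{lemma}\label{lem:M}
If $\beta$ has the form \eqref{eq:carry}, then $[\beta]$ is defined and equals
$[\alpha]$. Conversely, if $[\beta]$ is defined and equals $[\alpha]$, then
$u[\beta]\sim u$.
\end{lemma}

\begin{proof}
Call a vector an \emph{edge vector} if it has the entry $p$ at the higher and
$-q$ at the lower of the two positions next to some $\theta_i$, and zeros
elsewhere. Eq.~\eqref{eq:carry} says that $\beta-\alpha$ is an integer
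combination of edge vectors. Adding an edge vector changes $[\beta]$ by a
defining relation of $M$. This proves the first claim.

For the converse, eliminate the generators $o_1,\dots,o_n$ of $M$ together with
the relations which define them. Each remaining relation comes from some
$\theta_i$. So $\beta-\alpha$ is an integer combination of edge vectors and of
vectors with entries $p$ and $-p$ at two positions $i<i'$ with $v(i)=v(i')$.
It remains to see that $a^p$ commutes with the factor between two such
positions, whatever its exponents are; this is \cite[Lem.~7.2]{DL}. Indeed, our
walk never returns to a node after moving from it to its parent. So
$h(s)\le h(i)=h(i')$ for $i\le s\le i'$, and \eqref{eq:rel} moves $a^p$ through
the factor. At position $s$ it has the exponent $p\mu^{h(i)-h(s)}$.
\end{proof}

A \emph{placement} assigns an integer $y_i$ to every position, including the
extra ones. Put $Y_v=\sum_{v(i)=v}y_i$. The placement is \emph{admissible} if
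$\sum_vY_v\,v=[\alpha]$. Its \emph{top} is the least $s\ge0$ with $Y_{o_j}=0$
for all $j>s$, and its \emph{cost} is
\[
k+2s+\sum_i|r_i+py_i| .
\]

\begin{lemma}\label{lem:place}
Every admissible placement yields a word $v\sim u$ whose length is its cost.
There is an admissible placement of cost $\ell(u)$.
\end{lemma}

\begin{proof}
Write $a^{r_i+py_i}$ at each position $0\le i\le k$. At one position of $o_0$
insert in addition
\[
ta^{pY_{o_1}}\cdots ta^{pY_{o_s}}T^s\sim a^{p\sum_{j\geq 1}\mu^jY_{o_j}} .
\]
Since $o_j=\mu^jo_0$ in $M$, Lemma~\ref{lem:M} shows that the resulting word
represents $u$.

Now let $\beta$ be optimal, and let $\gamma_{i,0},\dots,\gamma_{i,s_i}$ be the
exponents which Lemma~\ref{lem:horo} provides for $\beta_i$. We have
$s_i\le\ell(u)\le n$. Start with $y_i=(\gamma_{i,0}-r_i)/p$ for $0\le i\le k$
and with zero at the extra positions. Then, for all $i$ and all $j\ge1$, add
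$\gamma_{i,j}/p$ at some position of the $j$-th ancestor of $v(i)$. That
ancestor equals $\mu^jv(i)$ in $M$, so $\sum_vY_v\,v=[\beta]=[\alpha]$. The top
is at most $\max_is_i$. By the triangle inequality the cost is at most
$k+\sum_i\bigl(2s_i+\sum_j|\gamma_{i,j}|\bigr)=\ell(u)$.
\end{proof}

Distribute the list entries $e_{i,j}$ of Lemma~\ref{lem:lists} over the
ancestors in the same way. In linear time this gives integers $b_v$ with
$[\alpha]=\sum_vb_v\,v$ and $\sum_v|b_v|\le n$. By the definition of $M$, a
placement is admissible if and only if there are integers $f_v$ with
$f_{o_n}=0$ and
\begin{equation}\label{eq:flow}
Y_v=b_v-\mu f_v+\sum_{c\text{ child of }v}f_c
\end{equation}
for all nodes $v$. We call the $f_v$ \emph{flows}. If \eqref{eq:flow} holds
throughout the subtree of $v$, then induction gives
\begin{equation}\label{eq:flowbound}
\mu|f_v|\le n+\sum|y_i| ,
\end{equation}
where the sum is over the positions in that subtree.

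\subsection{Convex functions}

We need some elementary facts about convex functions on $\Z$; see \cite{Mu} for
the general theory. Let $\cK_c$ be the set of functions $F\colon\Z\to\Z$ whose
differences $F(x+1)-F(x)$ are nondecreasing, equal to $-c$ for all sufficiently
negative $x$, and equal to $c$ for all sufficiently large $x$. For integers
$|j|\le c$ put $F^*(j)=\min_x(F(x)-jx)$, and let $I_j(F)$ be the set on which
this minimum is attained. The sets $I_j(F)$ are nonempty intervals. The first is
unbounded below, the last is unbounded above, and
$\max I_j(F)=\min I_{j+1}(F)$. Hence
\[
F(x)=\max_{|j|\le c}\,(F^*(j)+jx).
\]
We store $F$ as the \emph{table} of the $2c+1$ integers $F^*(j)$.

\begin{lemma}\label{lem:convex}
Let $F\in\cK_p$ and $F'\in\cK_c$ with $c\in\{p,q\}$, and let $b\in\Z$.
\begin{enumerate}[1.)]
\item The convolution $(F\conv F')(z)=\min_x(F(x)+F'(z-x))$ exists and lies in
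$\cK_p$. Its table is $F^*(j)+F'^*(j)$, $|j|\le p$.
\item The function $x\mapsto F(b-\mu x)$ lies in $\cK_q$, and $x\mapsto F'(-x)$
lies in $\cK_c$.
\item The tables of these functions, and a minimizing $x$ in 1.) for given $z$,
can be computed with $\Oh(1)$ arithmetic operations.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|j|\le p$ we have $F(x)+F'(z-x)\ge F^*(j)+F'^*(j)+jz$. Equality holds for
some $x$ whenever $z\in I_j(F)+I_j(F')$. These $2p+1$ intervals are nonempty and
cover $\Z$. This proves 1.), and 2.) is immediate from the definition.

Each remaining task in 3.) is to minimize over $\Z$ a maximum of boundedly many
affine functions with bounded integer slopes, not all equal. The minimum exists.
It is attained at the floor or the ceiling of a point where two of the affine
functions cross, and we try all these candidates.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}\label{sec:prooflinear}

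Compute $u$, its tree and the numbers $b_v$. For a node $v$ and $f\in\Z$ let
$F_v(f)$ be the minimum of $\sum|r_i+py_i|$ over the positions in the subtree of
$v$, subject to \eqref{eq:flow} in that subtree and to $f_v=f$. Let $G_v$ be the
convolution of the functions $y\mapsto|r_i+py|$ for $v(i)=v$ and of the
functions $x\mapsto F_c(-x)$ for the children $c$ of $v$. By \eqref{eq:flow},
\[
F_v(f)=G_v(b_v-\mu f).
\]
The functions $y\mapsto|r_i+py|$ lie in $\cK_p$, and we start the convolution
with one of them. Lemma~\ref{lem:convex} shows by induction that $G_v\in\cK_p$
and $F_v\in\cK_q$. So we obtain all tables, from the leaves upwards, with
$\Oh(n)$ operations. We keep the tables of the partial convolutions as well.

The integers involved are small. Setting all flows to zero shows
$F_v(0)=\Oh(n)$, and \eqref{eq:flowbound} gives $F_v(f)\ge q|f|-\Oh(n)$. Hence
$|F_v^*(j)|=\Oh(n)$. An entry in the table of a partial convolution is a sum of
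$\Oh(n)$ numbers of this size.

Next put $\varphi_n=0$ and $\varphi_{j-1}=\mu\varphi_j-b_{o_j}$. For a placement
with top at most $s$, Eq.~\eqref{eq:flow} at the nodes above $o_s$ says exactly
that $f_{o_j}=\varphi_j$ for all $j\ge s$. By Lemma~\ref{lem:place},
\[
\ell(w)=k+\min_{0\le s\le n}\bigl(2s+F_{o_s}(\varphi_s)\bigr).
\]
A placement of cost at most $n$ satisfies $\sum|y_i|\le n+1$. By
\eqref{eq:flowbound} its flows have absolute value at most $2n+1$. We therefore
evaluate the terms for $s=n,n-1,\dots$ and stop as soon as $|\varphi_s|>2n+1$;
neither this $s$ nor a smaller one can attain the minimum.

Finally, start at $o_s$ for a minimizing $s$, and undo the convolutions from the
top down by Lemma~\ref{lem:convex}. This takes $\Oh(n)$ operations and produces
a placement of cost $\ell(w)$. The arguments which occur are sums of its entries
and flows and of the $b_v$, so they have $\Oh(\log n)$ bits. Lemma~\ref{lem:place}
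turns the placement into a geodesic.\qed

\section{Hardness when $p$ does not divide $q$}\label{sec:hard}

In this section $p\nmid q$. We put
\[
d=\gcd(p,q),\qquad P=p/d,\qquad Q=q/d,\qquad D=Q-P .
\]
Thus $P$ and $Q$ are coprime, $2\le P<Q$, and $D\ge1$.

\begin{theorem}\label{thm:hard}
Suppose that $1<p<q$ and $p\nmid q$.
\begin{enumerate}[1.)]
\item The set of geodesic words is coNP-complete.
\item Given a word $w$ and an integer $m$, deciding whether $\ell(w)\le m$ is
NP-complete.
\item For every $\eps>0$ it is NP-hard to distinguish words with
$\ell(u)\le|u|-|u|^{1-\eps}$ from geodesic words.
\end{enumerate}
The reductions are polynomial time many-one reductions. They produce
Britton-reduced words which begin with $T$ and end with $t$.
\end{theorem}

Here is the idea. The cost of passing a carry over a hill depends on the digits
of the carry in base $Q/P$. A long row of deep valleys forces the carry to be
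divisible by a high power of $P$, which does not restrict these digits at all.
But if such rows are put between the hills, then the carry cannot change
cheaply, and all hills have to read the same digits. We first study the
resulting optimization problem. The proof is completed in
Section~\ref{sec:proofhard}.

\subsection{Weights of digit vectors}

For $c,x\in\Z^n$ let $c^x\in\Z^n$ be the vector with entries
\[
c^x_h=c_h+Px_{h-1}-Qx_h\qquad(1\le h\le n,\quad x_0=0).
\]
We call $c$ and $c^x$ \emph{congruent} and write $c\equiv c^x$. This is
congruence modulo a lattice in $\Z^n$. It is preserved by cutting off final
entries and by prefixing zeros. One may think of $c$ as the lowest $n$ digits of
a number in a rational base as in \cite{AFS}, but with arbitrary integer digits.
Put
\[
|c|=\sum_h|c_h|,\qquad \wt(c)=\min_x|c^x| .
\]
Clearly $\wt(-c)=\wt(c)$. If $|c^x|\le|c|$, then $Q|x_h|\le P|x_{h-1}|+2|c|$,
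and so $|x_h|\le2|c|$ for all $h$. Hence dynamic programming finds a minimizing
$x$ in time polynomial in $n+|c|$.

Juxtaposition of vectors means concatenation, and $0^g$ is the zero vector of
length $g$. If $\zeta$ is longer than $c$, then $c+\zeta$ denotes the sum of $c$
and the prefix of $\zeta$ of the same length.

For vectors with entries in $[0,D]$ only the carries $0$ and $1$ matter. For
$\sigma\in\{0,1\}^n$ and $\sigma_0=0$ define
\[
\cE(c,\sigma)=\sum_{h=1}^n\bigl(c_h+\sigma_h(D-2c_h)+P|\sigma_h-\sigma_{h-1}|\bigr).
\]

\begin{lemma}\label{lem:two}
Let $0\le c_h\le D$ for all $h$, and let $x\in\Z^n$. Put $\sigma_h=0$ if
$x_h\le0$ and $\sigma_h=1$ otherwise, and let $\delta=x-\sigma$. Then
$|c^\sigma|=\cE(c,\sigma)$ and
\[
|c^x|\ge\cE(c,\sigma)+D|\delta|+P|\delta_n| .
\]
In particular, $\wt(c)=\min_\sigma\cE(c,\sigma)$.
\end{lemma}

\begin{proof}
If $\sigma_h=0$, then $c^\sigma_h=c_h+P\sigma_{h-1}\ge0$. If $\sigma_h=1$, then
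$-c^\sigma_h=D-c_h+P(1-\sigma_{h-1})\ge0$. This gives the equation. With
$s=1-2\sigma_h$ we have $sc^\sigma_h=|c^\sigma_h|$ and $s\delta_h=-|\delta_h|$.
Therefore
\[
|c^x_h|\ge sc^x_h\ge|c^\sigma_h|+Q|\delta_h|-P|\delta_{h-1}| ,
\]
where $\delta_0=0$. Now sum over $h$.
\end{proof}

A vector is \emph{sparse} if it is a concatenation of zeros and of blocks
$(\xi,\eta,0,0)$ with $\xi,\eta\in\{0,1\}$.

\begin{lemma}\label{lem:sparse}
Let $c\in\Z^n$ be sparse.
\begin{enumerate}[1.)]
\item $\wt(cc')=|c|+\wt(c')$ for every vector $c'$. In particular, $\wt(c)=|c|$.
\item For $\zeta\in\Z^n$ we have $\wt(\zeta)+\wt(c-\zeta)\ge|c|$. Equality holds
if and only if $\zeta\equiv e$ for some $e$ with $0\le e_h\le c_h$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D-2c_h\ge1-2c_h$. The sum of the numbers $1-2c_h$ over an interval of
indices is at least $-2$, and it is at least $0$ if the interval ends at $n$.
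So each maximal run of ones in $\sigma$ contributes at least $2P-2>0$ to
$\cE(c,\sigma)-|c|$ if it ends before $n$, and at least $P$ if it ends at $n$.
As $|x_n|=\sigma_n+|\delta_n|$, Lemma~\ref{lem:two} yields
\begin{equation}\label{eq:rigid}
|c^x|\ge|c|+P|x_n|\quad\text{for all }x,\qquad |c^x|>|c|\quad\text{for }x\ne0 .
\end{equation}
In $cc'$ the carry $x_n$ changes the first entry of $c'$ by $Px_n$ and does not
affect the other entries of $c'$. Thus \eqref{eq:rigid} gives $\ge$ in 1.). The
reverse inequality follows by taking $x_1=\dots=x_n=0$.

For 2.) choose $e\equiv\zeta$ and $e'\equiv c-\zeta$ of minimal norm. Then
$e+e'\equiv c$, so $|e|+|e'|\ge|e+e'|\ge|c|$. In the case of equality,
\eqref{eq:rigid} gives $e+e'=c$. Moreover $e_h$ and $e'_h$ never have opposite
signs, so $0\le e_h\le c_h$. The converse is clear.
\end{proof}

\subsection{Medians}

Let $\cC$ be a list of vectors of length at most $N$, with repetitions allowed.
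For $g\ge0$ and $\zeta\in\Z^{g+N}$ put
\[
\Psi^g_\cC(\zeta)=\sum_{c\in\cC}\wt(0^gc+\zeta),\qquad \Psi_\cC=\Psi^0_\cC .
\]
Lemma~\ref{lem:sparse} shows that $\Psi^g_\cC(0^g\zeta)=\Psi_\cC(\zeta)$ for
$\zeta\in\Z^N$. The parameter $g$ will be needed in Section~\ref{sec:words}.

\begin{proposition}\label{prop:median}
Given a nonempty graph $\Gamma$ and an independent set $I$ of $\Gamma$, one can
compute in polynomial time a number $N$ and a list $\cC$, all written in unary,
such that $E_0=\sum_{c\in\cC}|c|$ is positive and the following holds.
\begin{enumerate}[1.)]
\item If $I$ has maximum size, then $\Psi^g_\cC(\zeta)\ge E_0$ for all $g\ge0$
and all $\zeta\in\Z^{g+N}$.
\item Otherwise $\Psi_\cC(\zeta)<E_0$ for some $\zeta\in\Z^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1,\dots,\nu$ be the vertices of $\Gamma$. Put $r=\lfloor P/2\rfloor\ge1$,
$N=\nu(2r+2)$ and $N_i=(i-1)(2r+2)$. Let $K$ be the set of all vectors
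\[
\zeta=(\xi_1,\eta_1)\,0^{2r}\,(\xi_2,\eta_2)\,0^{2r}\cdots(\xi_\nu,\eta_\nu)\,0^{2r},
\qquad \xi_i,\eta_i\in\{0,1\} .
\]
They are sparse. Let $\chi\in K$ be the vector with all $\xi_i=\eta_i=1$. Call
$\zeta\in K$ \emph{valid} if $\eta_i=1-\xi_i$ for all $i$. A list \emph{realizes}
a function on a subset of $K$ if its function $\Psi$ differs from it there by a
constant. Joining lists adds the realized functions.

\medskip\noindent\emph{Step 1: linear functions.}
Let $c'$ have length $1$ or $2$. Consider the list which consists of $0^{N_i}c'$
and, if $i>1$, of the prefix of $-\chi$ of length $N_i$. By
Lemma~\ref{lem:sparse} the contributions of the first $N_i$ entries of
$\zeta\in K$ add up to $2(i-1)$. So this list realizes
\begin{equation}\label{eq:local}
\wt\bigl(c'+(\xi_i,\eta_i)\bigr)
\end{equation}
on $K$. If a vector of length at most $2$ has entries in $\{-1,0,1\}$, then its
weight is its norm, because the first nonzero carry produces an entry of absolute
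value at least $Q-1\ge2$. The choices $c'=(0),(-1),(0,0),(0,-1)$ therefore
realize $\xi_i$, $-\xi_i$, $\xi_i+\eta_i$ and $\xi_i-\eta_i$. Sums of these give
every integer linear form in $\xi_i$ and $\eta_i$.

\medskip\noindent\emph{Step 2: validity.}
The function $f(y,z)=\wt((y,z))$ on $\Z^2$ is periodic modulo $Q^2$ in both
arguments, since $(Q^2,0)\equiv(0,PQ)\equiv(0,0)\equiv(0,Q)$. So the mixed
differences
\[
f(y+1,z+1)-f(y+1,z)-f(y,z+1)+f(y,z)
\]
sum to zero over a period. They do not all vanish. Otherwise
$f(y,z)=f(y,0)+f(0,z)$ for all $y,z$, whereas $f(Q,-P)=0$ and $f(0,-P)>0$.
Hence the mixed difference has a positive value $\gamma$ at some point $c'$,
which depends only on $P$ and $Q$. For this $c'$ the function \eqref{eq:local}
is $\gamma\xi_i\eta_i$ plus an affine function with integer coefficients. By
Step~1 we can realize $\gamma(2\xi_i\eta_i-\xi_i-\eta_i+1)$. Summing over $i$,
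we get a list $\cC_1$ which realizes $\gamma\cdot|\{i:\xi_i=\eta_i\}|$ on $K$.

\medskip\noindent\emph{Step 3: products of distant variables.}
We realize $\xi_i\xi_j$ for $i<j$ on the valid vectors. Choose
$\kappa\in\{1,2\}$ with $\kappa\equiv D\pmod2$, and put $b=(D-\kappa)/2$ and
$\pi=P-2r\in\{0,1\}$. Note that $0\le b\le D-1$. If $\pi=0$, then $Q$ is odd and
$\kappa=1$. If $\pi=1$, then $P\ge3$. In both cases $\pi+\kappa\le P$. Consider
the vector
\[
0^{N_i}\;(b,D-b-1)\,(b+1,D-b)^r\;\bigl((b,D-b-1)\,(b,D-b)^r\bigr)^{j-i-1}\;(b).
\]
Add a valid $\zeta$ to it. By Lemma~\ref{lem:sparse} the first $N_i$ entries
contribute the constant $i-1$ to the weight. The remaining entries form the vector
\[
c=(b+\xi_i,D-b-\xi_i)\,(b+1,D-b)^r
\prod_{i<l<j}\Bigl((b+\xi_l,D-b-\xi_l)\,(b,D-b)^r\Bigr)\;(b+\xi_j).
\]
Its entries lie in $[0,D]$, so $\wt(c)=\min_\sigma\cE(c,\sigma)$.

Put $\phi_h=D-2c_h$. Let $A_h$ and $A_h+M_h$ be the minima of the first $h$
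summands of $\cE(c,\sigma)$ subject to $\sigma_h=0$ and to $\sigma_h=1$,
respectively. Then $A_1=c_1$ and $M_1=P+\phi_1$. As long as $M_h\ge-P$, we have
\[
A_{h+1}=A_h+c_{h+1},\qquad M_{h+1}=\min\{M_h,P\}+\phi_{h+1}.
\]
We follow $M_h$ through the three parts of $c$.
\begin{itemize}
\item In the first pair $\phi_1=\kappa-2\xi_i=-\phi_2$. Hence $M_1\ge P-1$ and
$M_2=P-\max\{\phi_1,0\}=P-\kappa(1-\xi_i)$.
\item In each of the next $r$ pairs the values of $\phi$ are $\kappa-2\le0$ and
$-\kappa$. So $M_h$ decreases monotonically to
$M^\circ=\pi-\kappa(1-\xi_i)\ge-1$.
\item In every further pair the values are $\phi$ and $-\phi$, with
$\phi\in\{\kappa-2,\kappa\}$. In the middle of such a pair
$M_h\in[\pi-2,\pi+\kappa]\subseteq[-P,P]$, so after the pair we have
$M_h=M^\circ$ again.
\end{itemize}
Thus the recursion applies throughout. After the last entry we have
$M=\pi+\kappa\xi_i-2\xi_j$ and $A=|c|=\text{const}+\xi_j$. Checking the three
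possible pairs $(\pi,\kappa)$ gives $\min\{0,M\}=\xi_j(\pi-2+\xi_i)$. Therefore
\[
\wt(c)=A+\min\{0,M\}=\text{const}+\xi_i\xi_j+(\pi-1)\xi_j .
\]
Step~1 removes the linear term. Altogether we obtain a list $\cC_0$ which
realizes
\begin{equation}\label{eq:indep}
\sum_{\{i,j\}\text{ edge of }\Gamma}\xi_i\xi_j-\sum_i\xi_i
\end{equation}
on the valid vectors. Let $\zeta^\circ$ be the valid vector with $\xi_i=1$
exactly for $i\in I$. Deleting one endpoint of each edge inside
$\{i:\xi_i=1\}$ leaves an independent set. So the minimum of \eqref{eq:indep} is
minus the largest size of an independent set, and $\zeta^\circ$ attains it if and
only if $I$ has maximum size.

\medskip\noindent\emph{Step 4: assembling the list.}
Let $\cC'$ consist of $\cC_0$ and of $W_1=\Psi_{\cC_0}(\zeta^\circ)+1$ copies of
$\cC_1$. Let $\cC''$ consist of $\cC'$ and of $W_2=\Psi_{\cC'}(\zeta^\circ)+1$
copies of the two vectors $0^N$ and $-\chi$. These lists have polynomial size.
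Put $E_0=\Psi_{\cC''}(\zeta^\circ)$. Then
$E_0=W_2|\chi|+\Psi_{\cC'}(\zeta^\circ)>0$.

On the valid vectors $\cC''$ realizes \eqref{eq:indep}. So if $I$ is not of
maximum size, then $\Psi_{\cC''}(\zeta)<E_0$ for some valid $\zeta$.

Now let $I$ have maximum size, and let $\zeta\in\Z^{g+N}$. Suppose first that
$\zeta$ is not congruent to a vector in $0^gK$. Lemma~\ref{lem:sparse}, applied
to $0^g\chi$, gives $\Psi^g_{\cC''}(\zeta)\ge W_2(|\chi|+1)>E_0$. Otherwise
$\Psi^g_{\cC''}(\zeta)=W_2|\chi|+\Psi_{\cC'}(\zeta')$ for some $\zeta'\in K$. If
$\zeta'$ is not valid, then
$\Psi_{\cC'}(\zeta')\ge W_1(\Psi_{\cC_1}(\zeta^\circ)+1)>\Psi_{\cC'}(\zeta^\circ)$.
If it is valid, then $\Psi_{\cC'}(\zeta')\ge\Psi_{\cC'}(\zeta^\circ)$ by Step~3.
In all cases $\Psi^g_{\cC''}(\zeta)\ge E_0$.

Finally, obtain $\cC$ from $\cC''$ by replacing each $c$ with a vector of minimal
norm congruent to $c+\zeta^\circ$. Then $\sum_{c\in\cC}|c|=E_0$ and
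$\Psi^g_\cC(\zeta)=\Psi^g_{\cC''}(\zeta+0^g\zeta^\circ)$.
\end{proof}

\subsection{From medians to words}\label{sec:words}

Let $\cC=(c^{(1)},\dots,c^{(m)})$ be the list of Proposition~\ref{prop:median}. Put
\[
E=2dE_0,\qquad \tau=2E(m+1),\qquad Z=2E+\tau(E\mu^E+1).
\]
Let $\omega$ be the least integer with $\mu^\omega>Z$, and put $g=E\omega$ and
$H=g+N$. Let $L$ be the least integer with $2^L>Z\mu^{H+1}$. The numbers
$\omega,g,H,L$ are polynomially bounded. For $e\in\Z^n$ define the \emph{hill}
\[
U(e)=S(e)\,a\,S(e)^{-1},\qquad\text{where}\quad
S(e)=t\,a^{de_1}\,t\,a^{de_2}\cdots t\,a^{de_n}\,t .
\]
Define the \emph{barrier} $B$, the word $\Pi$ and, for $R\ge1$, the word $u$ by
\begin{gather*}
V=T^Lat^L,\qquad B=(Va)^{E-1}V,\qquad U_j=U(0^gc^{(j)}),\\
\Pi=B\,U_1\,B\,U_2\cdots B\,U_m\,B,\qquad u=(\Pi a)^{R-1}\Pi .
\end{gather*}
Every turn of $u$ has the exponent $1$, so $u$ is Britton-reduced. All heights
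are at most $H+1$. A copy of $\Pi$ contains fewer than $\tau$ turns, and the
absolute values of the exponents at its slope positions sum to $E$.

\begin{lemma}\label{lem:yes}
If $I$ has maximum size, then $u$ is geodesic.
\end{lemma}

\begin{proof}
Assume $\ell(u)<|u|$. Write $u$ as in \eqref{eq:u}, and let $\beta$ be optimal,
with carries $x_i$. At a turn $\beta_i\equiv1$ modulo $p$ or modulo $q$, so
$\|\beta_i\|\ge1$. Define the \emph{excess} of a turn to be $\|\beta_i\|-1$ and
that of a slope position to be $\|\beta_i\|$. The latter equals $|\beta_i|$ by
Corollary~\ref{cor:horo}. Excesses are nonnegative, and by
Lemma~\ref{lem:length} their sum is less than $RE$. So there is a copy of $\Pi$
such that the positions between its first and its last letter have total excess
less than $E$. From now on we consider only these positions.

Fewer than $E$ slope positions have $\beta_i\ne0$. At the turns
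$\|\beta_i\|\le E$, so $|\beta_i|\le E\mu^E$ by Corollary~\ref{cor:horo}. Hence
\begin{equation}\label{eq:Z}
\sum_i|\beta_i-\alpha_i|\le Z .
\end{equation}

\medskip\noindent\emph{All barriers have a common carry.}
A barrier contains $E$ factors $T^L$. For at least one of them
$\beta_i=\alpha_i=0$ at all $L-1$ positions inside it. Choose such a factor, and
call its first letter the \emph{anchor} of the barrier. Along the factor
\eqref{eq:carry} gives $Qx_i=Px_{i+1}$. So the carry $x$ of the anchor is
divisible by $P^{L-1}$. The anchor has level $-1$, and its normalized carry $px$
is therefore a multiple of $P^L$. By \eqref{eq:tele} and \eqref{eq:Z}, the
normalized carries of two anchors differ by at most $Z\mu^{H+1}<P^L$. So they
all have the same value $X^*$.

\medskip\noindent\emph{All hills have a common carry.}
The positions with heights in $[1,g]$ are slope positions with $\alpha_i=0$.
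Split $[1,g]$ into $E$ intervals of $\omega$ heights each. For one of these
intervals, say $[h_0+1,h_1]$ with $h_1=h_0+\omega$, all positions with heights in
it have $\beta_i=0$. Each hill has two letters of level $h_1$, one on its
ascending side and one on its descending side. Compare the first with the anchor
of the preceding barrier and the second with the anchor of the following barrier.
The positions in between have height at most $h_1$, and those with
$\beta_i\ne\alpha_i$ have height at most $h_0$. By \eqref{eq:tele} and
\eqref{eq:Z}, the normalized carries of all $2m$ letters lie within $Z\mu^{h_0}$
of $X^*$. They belong to $q\mu^{h_1}\Z$, and $q\mu^{h_1}>2Z\mu^{h_0}$. So these
$2m$ letters all have the same carry $y$.

\medskip\noindent\emph{The excess is large.}
Fix $j$, put $c=0^gc^{(j)}$, and let $x'_h$ be the carry of the ascending letter
of level $h$ in $U_j$. By \eqref{eq:carry}, the ascending slope position of
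height $h$ has the exponent
\[
\beta_i=d\,(c_h+Px'_{h-1}-Qx'_h).
\]
Since $x'_{h_1}=y$, the exponents at the heights $h>h_1$ form $d$ times a vector
congruent to $0^{g-h_1}c^{(j)}+\zeta$, where $\zeta=(Py,0,\dots,0)$. On the
descending side the same holds with the factor $-d$ instead of $d$. The vector
$\zeta$ does not depend on $j$. Thus the total excess is at least
\[
2d\,\Psi^{g-h_1}_\cC(\zeta)\ge2dE_0=E
\]
by Proposition~\ref{prop:median}. This is a contradiction.
\end{proof}

Let $j_0$ be the least integer with $\mu^{j_0}>qP^LQ^H$, and put $Y=(q+1)j_0$.
This number is polynomially bounded and does not depend on $R$.

\begin{lemma}\label{lem:no}
If $I$ does not have maximum size, then $\ell(u)\le|u|-2R+2Y$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:median} gives a vector $\zeta\in\Z^H$, beginning with $g$
zeros, such that $\Psi^g_\cC(\zeta)<E_0$. By the Chinese remainder theorem there
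is an integer $0\le y<P^LQ^H$ with
\[
y\equiv0\pmod{P^L},\qquad
P^Hy\equiv\sum_{h=1}^HP^{H-h}Q^{h-1}\zeta_h\pmod{Q^H}.
\]
Define $z_0=y$ and $z_h=(Pz_{h-1}-\zeta_h)/Q$ for $1\le h\le H$. These numbers
lie in $\Z[1/Q]$, and $z_H\in\Z$ by the second congruence. If $z_h\in\Z$, then
$Pz_{h-1}\in\Z$ and hence $z_{h-1}\in\Z$. So all $z_h$ are integers. Using
$z_1,\dots,z_H$ as carries we see that $(Py,0,\dots,0)\equiv\zeta$.

Let $e^{(j)}$ be a vector of minimal norm congruent to
$0^gc^{(j)}+(Py,0,\dots,0)$. Then $\sum_j|e^{(j)}|<E_0$. By \eqref{eq:rel}, the
word $a^{qy}S(0^gc^{(j)})$ represents $S(e^{(j)})$ times a power of $a$. Hence
\[
a^{qy}\,U_j\,a^{-qy}\sim U(e^{(j)}).
\]
For $0\le s<L$ the number $qy\mu^s$ is a multiple of $p$. Therefore
$a^{qy}T^L\sim T^La^{qy\mu^L}$, and $a^{qy}$ commutes with $V$ and with $B$.
It follows that $u\sim a^{-qy}u'a^{qy}$, where $u'$ arises from $u$ by replacing
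each $U_j$ with $U(e^{(j)})$. We have $|u'|\le|u|-2dR$, and $\|qy\|\le Y$ by
Corollary~\ref{cor:horo}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:proofhard}

The word problem is in P, so a word $v\sim w$ of the required length is a
certificate for $\ell(w)<|w|$ or for $\ell(w)\le m$. This gives the upper bounds.

It is NP-complete to decide whether a graph has an independent set of a given
size $s$, where $s$ is at most the number of vertices \cite{K}. Add a set $I$ of
$s-1$ new vertices, pairwise non-adjacent and adjacent to all old vertices. In
the resulting graph $\Gamma$, the independent set $I$ fails to have maximum size
if and only if the old graph has an independent set of size $s$.

Construct $u$ from $\Gamma$ and $I$ with
$R=\max\{2Y,(|\Pi|+1)^{\lceil1/\eps\rceil}\}$. This takes polynomial time. If
$I$ has maximum size, then $u$ is geodesic by Lemma~\ref{lem:yes}. Otherwise
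$\ell(u)\le|u|-R$ by Lemma~\ref{lem:no}. Since
$|u|\le R(|\Pi|+1)\le R^{1+\eps}$, we have $R\ge|u|^{1-\eps}$. This proves 3.)
and 1.). For 2.) take the bound $|u|-1$.\qed

\medskip
The five problems of Elder and Rechnitzer \cite{ER} are the following. Given a
word $w$, find a geodesic for it, compute $\ell(w)$, or compare $\ell(w)$ with a
given bound. Given a geodesic $v$ and a letter $x$, compute $\ell(vx)-\ell(v)$,
or decide whether this difference is positive.

\begin{corollary}
Let $p$ and $q$ be arbitrary nonzero integers. If $p\mid q$ or $q\mid p$, then
all five problems for $\BS(p,q)$ are solvable in linear time. Otherwise none of
them is solvable in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
By Section~\ref{sec:prelim} we may assume $1\le p\le q$. The first claim is
Theorem~\ref{thm:linear}. An algorithm for any of the five problems decides
whether a word $w$ is geodesic with at most $|w|$ calls. For the last two
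problems, test the prefixes of $w$ in increasing order until one is not
geodesic. Now apply Theorem~\ref{thm:hard}.
\end{proof}

\section{Changing the generators}\label{sec:gens}

Let $1\le p\le q$ be arbitrary again, and put
\[
J=\{-q,\dots,q\},\qquad
\Sigma=\{a^i\theta a^j : i,j\in J,\ \theta\in\{t,T\}\}.
\]
The set $\Sigma$ is closed under inversion and generates $\BS(p,q)$. The
transformations of Section~\ref{sec:prelim} respect words over $\Sigma$. We write
$\ell_\Sigma$ for the geodesic length over $\Sigma$.

\begin{theorem}\label{thm:gens}
For all $p$ and $q$, geodesics over $\Sigma$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let the input be a word of length $n$ over $\Sigma$. Compute an equivalent
Britton-reduced word $u$ as in \eqref{eq:u}, with exponents in binary. Put
$u_i=a^{\alpha_0}\theta_1\cdots a^{\alpha_{i-1}}\theta_i$, so that $u_0$ is
empty, and
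\[
I_{i,m}=\{\beta\in\Z : \ell_\Sigma(u_ia^\beta)\le m\}.
\]
We show that these sets are intervals and compute them. For $I\subseteq\Z$ define
\[
\Phi_\theta(I)=\{\rho_\theta x : x\in\Z,\ \lambda_\theta x\in I+J\}+J .
\]
The map $\Phi_\theta$ is monotone. It sends nonempty intervals to nonempty
intervals, because $\lambda_\theta,\rho_\theta\le q$.

The cosets of $\langle a\rangle$ are the vertices of the Bass-Serre tree
\cite{S}, in which $z\langle a\rangle$ is adjacent to $z\theta\langle a\rangle$.
The prefixes of a word over $\Sigma$ trace a walk in this tree, with one step per
letter. The cosets $u_i\langle a\rangle$ form a path without backtracking. So
$I_{0,0}=I_{0,1}=\{0\}$, and $I_{i,m}=\emptyset$ for $m<i$. Recall also that
$a^\beta\theta'\in\theta\langle a\rangle$ if and only if $\theta'=\theta$ and
$\lambda_\theta\mid\beta$.

Cut a nonempty closed walk at its first return to $\langle a\rangle$. The word
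factorizes as $(a^{j}\theta^{-1}a^{j'})\,v'\,(a^{j''}\theta a^{j'''})\,v''$,
where $v'$ and $v''$ are horocyclic and the exponent between $\theta^{-1}$ and
$\theta$ is a multiple of $\lambda_\theta$. Conversely, each such word is
horocyclic. Thus, for $m\ge2$,
\begin{equation}\label{eq:I0}
I_{0,m}=\bigcup_{\theta}\ \bigcup_{m'+m''=m-2}
\bigl(J+\Phi_\theta(I_{0,m'}+J)+I_{0,m''}\bigr).
\end{equation}
By induction all terms on the right are intervals containing $0$, and so is
their union.

For $i\ge1$, a walk to $u_i\langle a\rangle$ first enters this vertex from
$u_{i-1}\langle a\rangle$, and the rest of the walk is closed. Thus, for $m\ge i$,
\begin{equation}\label{eq:Ii}
I_{i,m}=\bigcup_{m'+m''=m-1}
\bigl(\Phi_{\theta_i}(I_{i-1,m'}-\alpha_{i-1})+I_{0,m''}\bigr).
\end{equation}
The terms with $m'<i-1$ are empty. By induction the others are intervals, and
they all contain the nonempty set $\Phi_{\theta_i}(I_{i-1,i-1}-\alpha_{i-1})$.
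So $I_{i,m}$ is a nonempty interval.

Eqs.~\eqref{eq:I0} and \eqref{eq:Ii} give the endpoints of all $I_{i,m}$ with
$i\le k$ and $m\le n$ in $\Oh(n^3)$ arithmetic operations. By induction on $m$
the endpoints have $\Oh(n)$ bits. Now $\ell_\Sigma(u)$ is the least $m$ with
$\alpha_k\in I_{k,m}$. To find a geodesic, repeatedly multiply on the right by a
generator which decreases $\ell_\Sigma$, and invert the sequence of generators
used; compare \cite{ER}.
\end{proof}

\section*{Conclusion}

Over the standard generators there are two possibilities for $\BS(p,q)$:
geodesics are computable in linear time, or recognizing them is coNP-complete.
The first holds when $p\mid q$ or $q\mid p$, and the second holds otherwise. The
linear time algorithm returns some geodesic; we do not claim that it is the peak
normal form of \cite{DL}.

Two questions are left open here. For $p\nmid q$, the error in
Theorem~\ref{thm:hard} is sublinear, while the estimate in \cite{BE} loses a
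constant factor. Is there a polynomial time approximation scheme for the geodesic
length? For $p\mid q$, can geodesics be computed in polynomial time over every
finite generating set?

\section*{Appendix}

\subsection*{Example: a geodesic in $\BS(2,4)$}

The word $w=a^3Ta^9ta^5$ has length $19$ and is Britton-reduced. Positions $0$
and $2$ belong to $o_0$, and position $1$ belongs to a child $v$ of $o_0$. All
three residues are $1$, and $b_v=4$, $b_{o_0}=3$. The algorithm finds
\[
F_v(f)=|9-4f|,\qquad G_{o_0}(z)=\max\{-2z-5,\ 3,\ 2z+7\}.
\]
All $\varphi_s$ vanish. For $s=0$ the length is $2+G_{o_0}(3)=15$. For $s=1$ it is
\[
2+2+\min_f\bigl(2|f|+G_{o_0}(3-2f)\bigr)=13,
\]
attained at $f=2$. Larger values of $s$ give nothing shorter. Undoing the
convolutions yields the geodesic $a^3\,ta^4T\,Tat\,a$.

\subsection*{Example: a product of two variables for $\BS(2,3)$}

Here $D=\kappa=r=1$ and $b=\pi=0$. For $j=i+1$, Step~3 in the proof of
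Proposition~\ref{prop:median} uses the vector $c=(\xi_i,1-\xi_i,1,1,\xi_j)$.
\[
\begin{array}{cc|c|c|c}
\xi_i&\xi_j&c&\text{a congruent vector of minimal norm}&\wt(c)\\\hline
0&0&(0,1,1,1,0)&(0,1,1,1,0)&3\\
0&1&(0,1,1,1,1)&(0,-2,0,0,0)&2\\
1&0&(1,0,1,1,0)&(1,0,1,1,0)&3\\
1&1&(1,0,1,1,1)&(-2,-1,0,0,0)&3
\end{array}
\]
So $\wt(c)=3+\xi_i\xi_j-\xi_j$, as the proof predicts.

\end{document}
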